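# Indivisible sequences and descendability: a short proof by induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zelich attached faithfully flat ring maps to every $n$-indivisible sequence. His theorem states that these maps have descendability exponent $n$, and so are not descendable when $n=\infty$. We give a short proof by induction on the theorem itself. If the $(m+1)$-st power of the descendability class vanished, the $m$-th power for a shorter sequence would be divisible by one of the given elements, and reducing modulo that element contradicts the induction hypothesis. Faithful flatness and the matching upper bound both come from solving the defining equations locally.

## 1. The theorem

All rings are commutative and unital. A ring is *$p$-Boolean* if it is an $\mathbb F_p$-algebra in which $r^p=r$ for all $r$.

### The exponent

Let $f\colon A\to B$ be faithfully flat. Then $f$ is injective and $Q=B/A$ is flat. Let $I$ be the complex $[A\to B]$ in degrees $0,1$, and let $\phi\colon I\to A$ be the projection. Thus
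$$I\xrightarrow{\ \phi\ }A\xrightarrow{\ f\ }B\longrightarrow I[1]$$
is a distinguished triangle in the derived category $D(A)$.

Write $\phi^m\colon I^{\otimes m}\to A$ for the $m$-th tensor power, with $\phi^0=\mathrm{id}_A$. Since $I\simeq Q[-1]$, we have
$$\phi^m\in \operatorname{Hom}_{D(A)}(I^{\otimes m},A)=\operatorname{Ext}^m_A(Q^{\otimes m},A).$$
Up to sign, this is the class $\mathrm{cl}(f)^{\otimes m}$ of [Z2].

The map $f$ has *exponent $n$* if $\phi^n\neq0$ and $\phi^{n+1}=0$. It has *exponent $\infty$*, or is *not descendable*, if $\phi^m\ne0$ for all $m$.

### Indivisible sequences

Fix $0\le n\le\infty$, and let $i$ range over the integers with $1\le i\le n$. Let $R$ be a ring, let $S=\coprod_i S_i$, and let $(a_s)_{s\in S}$ be elements of $R$. Consider two conditions.

* **(C)** For distinct $s,u$ in the same $S_i$, we have $(a_s,a_u)=R$.
* **(P)** For every $(s_i)\in\prod_i S_i$, the elements $a_{s_i}$ generate a proper ideal. For $n=0$ this says $R\neq0$.

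Zelich calls these data an *$n$-indivisible sequence* if (P) holds and each map
$$\Psi_{R,S_i}\colon R^{(S_i)}\to R\oplus R^{(S_i)},\qquad e_s\mapsto(1,a_se_s),$$
is injective after every base change. (The factor $a_s$ is missing by a misprint in [Z2, Definition 2.1], and is used in the rest of that paper.)

Such a sequence satisfies (C). Indeed, over $R/(a_s,a_u)$ the map kills $e_s-e_u$, so that ring is zero.

**Theorem** (Zelich [Z2, Theorem 2.12]). *Assume (C), (P), and $|S_i|\ge\aleph_{i-1}$ for all $i$. Each of the following maps $f\colon A\to B$ is faithfully flat of exponent $n$.*

**(a)** *The map of polynomial rings*
$$R[x_s: s\in S]\longrightarrow R[t_i,\,y_s: 1\le i\le n,\ s\in S],\qquad x_s\mapsto t_i+a_sy_s\quad(s\in S_i).$$

**(b)** *The base change of (a) to $A=R[x_s]/(x_s^2-x_s)$.*

**(c)** *When $R$ is $p$-Boolean, the map given by the same formula*
$$R[x_s]/(x_s^p-x_s)\longrightarrow R[t_i,y_s]/(t_i^p-t_i,\ y_s^p-y_s).$$

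These are the three maps of [Z2] in coordinates: $\bigotimes_i\operatorname{Sym}_R(\Psi_{R,S_i})$, its base change to $R\{S\}$, and $\bigotimes_iF^p_R(\Psi_{R,S_i})$. We treat them simultaneously.

## 2. Previous work and what is new

Mathew [M, Proposition 3.32] showed that faithfully flat maps out of rings of cardinality less than $\aleph_\omega$ are descendable. Non-descendable ones were found independently by Zelich [Z1], using the Erdős–Rado theorem, and by Aoki [A], using the cohomology of locally profinite sets. Those two papers construct particular examples.

The general theorem above is from [Z2]. Its proof has two stages, and Zelich's thesis [Z3] describes the same strategy.

1. A cup product of $n$ different extension classes of $R$-modules is shown to be nonzero. This uses a tensor product of $n$ resolutions, a splitting criterion, and a combinatorial proposition about functions on $S_1\times\dots\times S_n$ [Z2, 2.4–2.6].
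2. That non-vanishing is transferred to a power of the class of a ring map. This uses a base change and a comparison of cup products over different rings through the bar construction [Z2, 2.7–2.8].

Flatness is proved separately from Lazard's theorem [Z2, 2.11].

**What is new is the proof.** One induction on the ring maps themselves replaces both stages. There are no auxiliary module classes, so nothing needs to be transferred. No cocycle or differential is computed, and there is no combinatorics on products of sets. The inductive step consists of one three-term identity and one use of the pigeonhole principle. Flatness follows by eliminating variables. We use only standard facts about localization, Ext and derived categories.

We also prove that $\phi^{n+1}=0$. This is part of the theorem as stated in [Z2], but the argument written there addresses only non-vanishing. It does not follow from the usual cardinality bounds, since $R$ and the $S_i$ may be arbitrarily large.

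The construction is Zelich's, as is the idea of extracting a coefficient at an unused index. Counting one aleph at a time goes back to Kuratowski [K] and also appears in [A] and [Z2].

## 3. Proof of the theorem

### 3.1. Faithful flatness

For $\sigma=(s_i)\in\prod_iS_i$, let $A_\sigma$ be obtained from $A$ by inverting $a_s$ for every index $s$ other than the $s_i$. Put $M_\sigma=M\otimes_AA_\sigma$ for an $A$-module $M$.

**Lemma 1.** *The $A_\sigma$-module $B_\sigma$ has a basis containing $1$. If (C) holds, $f$ is faithfully flat.*

*Proof.* Over $A_\sigma$, the relations $x_s=t_i+a_sy_s$ are equivalent to
$$t_i=x_{s_i}-a_{s_i}y_{s_i},\qquad y_s=a_s^{-1}(x_s-t_i)\quad(s\in S_i\setminus\{s_i\}).$$
So in cases (a) and (b), $B_\sigma$ is the polynomial ring over $A_\sigma$ in the $y_{s_i}$. In case (c) it is the quotient of that ring by the elements $y_{s_i}^p-y_{s_i}$: this quotient is $p$-Boolean, so the remaining relations hold automatically. In each case there is a basis of monomials.

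By (C), a prime $\mathfrak p$ of $A$ contains $a_s$ for at most one $s$ in each $S_i$. Hence $A_{\mathfrak p}$ is a localization of some $A_\sigma$. So $B_{\mathfrak p}$ is a nonzero free $A_{\mathfrak p}$-module for every $\mathfrak p$. ∎

The definition of $f$ commutes with change of the ring $R$, and $I$ is a bounded complex of flat $A$-modules. This gives the following compatibility.

> **(BC)** If $R\to\bar R$ is a ring map (of $p$-Boolean rings in case (c)), then $I^{\otimes m}$ and $\phi^m$ for $\bar R$ are obtained from those for $R$ by derived base change along $A\to A\otimes_R\bar R$.

### 3.2. Non-vanishing

The idea is already visible for $\phi^1$. If $\phi=0$, then $f$ has an $A$-linear retraction $\rho$, and
$$x_s=\rho(t_1)+a_s\rho(y_s)\qquad(s\in S_1).$$
Choose $s$ such that $x_s$ does not occur in the polynomial $\rho(t_1)$. Comparing coefficients of $x_s$ shows that $a_s$ divides $1$, contrary to (P). The general case is the same argument, with $1$ replaced by the preceding power.

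**Proposition 2.** *Under the hypotheses of the theorem, $\phi^m\neq0$ for every finite $m\le n$.*

*Proof.* We induct on $m$, for all rings and all sequences at once. The case $m=0$ holds because $R\ne0$ by (P). Assume the statement for $m$, let $n\ge m+1$, and suppose that $\phi^{m+1}=0$.

For $i\le m$, choose $S_i'\subseteq S_i$ of cardinality exactly $\aleph_{i-1}$, and put $S'=\coprod_{i\le m}S'_i$. Let $A'\to B'$ and $\phi'\colon I'\to A'$ be built from $(a_s)_{s\in S'}$ over the same ring $R$. Put
$$J=(I')^{\otimes_{A'}m},\qquad \psi=(\phi')^m\colon J\to A'.$$
We work in $D(A')$, and show that $\psi$ is divisible by $a_s$ for some $s\in S_{m+1}$.

*Step 1: the identity.* Let $\mu\colon J\otimes_{A'}A\to A$ be the map $v\otimes x\mapsto\psi(v)x$. Using the natural map $I'\to I$, we can write $\mu\circ(1\otimes\phi)$ as the composite
$$J\otimes_{A'}I\longrightarrow I^{\otimes_A(m+1)}\xrightarrow{\ \phi^{m+1}\ }A,$$
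which is zero. By the triangle $J\otimes_{A'}I\to J\otimes_{A'}A\to J\otimes_{A'}B$, the map $\mu$ extends to a morphism
$$\rho\colon J\otimes_{A'}B\to A.$$

For $b\in B$, let $\rho(b)\colon J\to A$ be the composite of $v\mapsto v\otimes b$ with $\rho$. This is $R$-linear in $b$. For $x\in A$, the morphism $\rho(f(x))$ is $x\psi\colon v\mapsto\psi(v)x$. Therefore
$$x_s\psi=\rho(t_{m+1})+a_s\,\rho(y_s)\qquad(s\in S_{m+1}).\tag{1}$$

*Step 2: an unused variable.* The complex $J$ has a bounded-above free resolution $P$ with fewer than $\aleph_m$ basis elements. For $m=0$, take $P=A'$. For $m\ge1$, let $R_0\subseteq R$ be the subring generated by the $a_s$ with $s\in S'$, together with coefficients witnessing (C) for each pair. The ring $A'_0$ and complex $J_0$ constructed over $R_0$ have cardinality at most $\aleph_{m-1}$. So $J_0$ has a free resolution of at most that size, and by (BC) its base change resolves $J$.

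Represent $\rho(t_{m+1})$ by a chain map $P\to A$. The image of each basis element involves finitely many variables, so fewer than $\aleph_m$ variables occur in these images altogether. Since $|S_{m+1}|\ge\aleph_m$, we can choose $s\in S_{m+1}$ such that $x_s$ occurs in none of them.

*Step 3: compare coefficients.* The $A'$-module $A$ is free on the monomials in the variables $x_u$, $u\notin S'$, with exponents less than $2$ in case (b) and less than $p$ in case (c). Let $c_s\colon A\to A'$ take the coefficient of the monomial $x_s$. This map is $A'$-linear, and $c_s\circ\rho(t_{m+1})=0$ by the choice of $s$. Composing (1) with $c_s$ gives
$$\psi=a_s\cdot\bigl(c_s\circ\rho(y_s)\bigr).$$

Hence $\psi$ becomes zero after derived base change to $A'/a_sA'$. By (BC), this base change is the $m$-th power of the class attached to $S'_1,\dots,S'_m$ over $R/(a_s)$. Those data satisfy (C). They also satisfy (P), because $(a_{s_1},\dots,a_{s_m},a_s)\ne R$ for all $s_i\in S'_i$. This contradicts the induction hypothesis. ∎

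Lemma 1 and Proposition 2 prove the theorem for $n=\infty$.

### 3.3. Vanishing

The next lemma is modelled on the classical fact that $\bigl(\prod_\ell\mathbb Z_{(\ell)}\bigr)/\mathbb Z$ is a rational vector space. We write $\operatorname{pd}$ for projective dimension.

**Lemma 3.** *Let $(a_s)_{s\in T}$ be a nonempty family of pairwise comaximal elements of a ring $\Lambda$. Let a subscript $(s)$ denote the localization inverting all $a_u$ with $u\ne s$. If a $\Lambda$-module $M$ satisfies $\operatorname{pd}_{\Lambda_{(s)}}M_{(s)}\le d$ for all $s$, then $\operatorname{pd}_\Lambda M\le d+1$.*

*Proof.* Let $N$ be any $\Lambda$-module. Each prime contains $a_s$ for at most one $s$, so $N$ embeds in $\prod_sN_{(s)}$. Consider the exact sequence
$$0\to N\to\prod_sN_{(s)}\to C\to0.\tag{2}$$

Fix $u\in T$. The kernel and cokernel of $a_u$ on $N$ are killed by $a_u$. All the other $a_s$ therefore act invertibly on them, so they are unchanged on passing to $N_{(u)}$. On the remaining factors $N_{(s)}$, the element $a_u$ is invertible. Thus the first map of (2) induces isomorphisms on the kernel and cokernel of $a_u$. By the snake lemma, $a_u$ is invertible on $C$. As $u$ was arbitrary, $C$ is a $\Lambda_{(s)}$-module for any $s$.

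For every $\Lambda_{(s)}$-module $E$ and every $j>d$, we have
$$\operatorname{Ext}^j_\Lambda(M,E)=\operatorname{Ext}^j_{\Lambda_{(s)}}(M_{(s)},E)=0.$$
So for $j>d$, the functor $\operatorname{Ext}^j_\Lambda(M,-)$ vanishes on both $\prod_sN_{(s)}$ and $C$. The long exact sequence of (2) gives $\operatorname{Ext}^{d+2}_\Lambda(M,N)=0$. ∎

Now let $n$ be finite, and put $M=Q^{\otimes(n+1)}$. By Lemma 1, every $Q_\sigma$ is free over $A_\sigma$, and hence so is every $M_\sigma$. Applying Lemma 3 once for each of $S_1,\dots,S_n$ gives $\operatorname{pd}_AM\le n$. Therefore
$$\phi^{n+1}\in\operatorname{Ext}_A^{n+1}(M,A)=0.$$
This completes the proof of the theorem. ∎

## 4. Consequences

We now recover the statements in the introduction of [Z2]. Let $1\le n\le\infty$. Put $\kappa=\aleph_{n-1}$ for finite $n$, and $\kappa=\aleph_\omega$ for $n=\infty$.

**Corollary.**

1. *In the theorem, $|A|=|B|=|R|$.*
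2. *There is a faithfully flat map $A\to B$ of exponent $n$ with $\dim A=n$ and $|A|=|B|=\kappa$. In particular, every ideal of either ring has at most $\kappa$ generators.*
3. *For every prime $p$, there is a faithfully flat map of exponent $n$ between $p$-Boolean rings of cardinality $\kappa$.*

*Proof.* (1) Within each $S_i$, the $a_s$ are pairwise comaximal non-units, so they are distinct. Thus $R$ is infinite and $|S|\le|R|$. This gives $|B|\le|R|$, and we have $R\subseteq A\subseteq B$.

(2) Let $k$ be a field of cardinality $\kappa$, and let $R=k[z_i:1\le i\le n]$. Take each $S_i$ to be a copy of $k$, with $a_s=z_i-s$. Conditions (C) and (P) are clear. In case (b), $A$ is an integral extension of $R$, so $\dim A=n$.

(3) Take $|S_i|=\aleph_{i-1}$. For $s\in S_i$, define $a_s\colon\prod_jS_j\to\mathbb F_p$ to be $0$ where the $i$-th coordinate equals $s$, and $1$ elsewhere. These functions generate a $p$-Boolean ring $R$ of cardinality $\kappa$. Condition (C) holds because $(1-a_s)(1-a_u)=0$ for distinct $s,u\in S_i$. Condition (P) holds because all the $a_{s_i}$ vanish at the point $(s_i)$. Now apply case (c). ∎

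Part (1) with $n=\infty$ gives [Z2, Theorem 1.1]. Parts (2) and (3) give [Z2, Theorem 1.2]. Part (3) also lowers the Boolean bound $\min(\beth_{n-1},2^{\aleph_{n-1}})$ stated there to $\aleph_{n-1}$, which is the ZFC bound asked for in the introduction of [Z2]. That improvement comes only from choosing a smaller ring $R$ in Zelich's example of orthogonal idempotents.
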